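\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{coro}[thm]{Corollary}

\def\bG{\mathbf{G}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bPhi{\boldsymbol{\Phi}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}
\def\sA{\mathsf{A}}
\def\eps{\varepsilon}
\def\dt{\partial_t}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A formula for hypermaps with arbitrary boundaries]{A tree formula for the series of maps and hypermaps with arbitrary boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collet and Fusy found a product formula for the series of planar $p$-constellations with boundaries, valid when at most two boundary lengths are not multiples of $p$. We give a formula, as a subtraction-free sum over labelled trees, for planar hypermaps with any number of boundaries, with no condition on the lengths and colours of the boundaries or on the degrees of the other faces. In particular it covers maps with any number of odd boundaries. We then determine exactly the boundary lengths for which the product formula holds, and give a closed form in the first case where it fails. The tree formula extends to all genera, as a sum over connected graphs.
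\end{abstract}

\maketitle

\section{Introduction}\label{sec:in}

Tutte's formula of slicings~\cite{Tutte62} counts planar maps with prescribed face degrees, provided that at most two of the degrees are odd. Collet and Fusy~\cite{CF} lifted it to generating functions, in the wider setting of hypermaps. A \emph{hypermap} is a connected map with at least one edge, whose faces are coloured light or dark so that each edge separates the two colours. It is a \emph{$p$-hypermap} if all its dark faces have degree $p$; ordinary maps are the case $p=2$. A \emph{boundary} is a numbered face with a marked corner, and its \emph{length} is its degree. The other faces are called \emph{inner}. Hypermaps are planar unless otherwise stated.

Fix $p\geq2$, and call a face \emph{regular} if its degree is a multiple of $p$. Let $G^{(p)}_{\ell_1,\ldots,\ell_r}$ be the series of $p$-hypermaps with $r$ light boundaries of lengths $\ell_1,\ldots,\ell_r$ and with all inner faces regular. The variable $t$ marks vertices, and $x_{pa}$ marks inner light faces of degree $pa$. This series vanishes unless $p$ divides $|\ell|:=\ell_1+\cdots+\ell_r$, which we assume whenever it is mentioned. Define $R=R(t)$ by
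\begin{equation}\label{eq:R}
R=t+\sum_{a\geq1}x_{pa}\binom{pa-1}{a}R^{(p-1)a},
\end{equation}
and set
$$
\alpha(\ell)=\frac{\ell!}{\lfloor\ell/p\rfloor!\,(\ell-\lfloor\ell/p\rfloor-1)!},\qquad s=\frac{p-1}{p}\,|\ell|.
$$
The main theorem of~\cite{CF} states that
\begin{equation}\label{eq:CF}
G^{(p)}_{\ell_1,\ldots,\ell_r}=c\cdot\Big(\prod_{i=1}^r\alpha(\ell_i)\Big)\cdot\frac1s\,\dt^{\,r-2}R^s,
\end{equation}
with $c=1$ if all boundaries are regular, and $c=p-1$ if exactly two are not. The case of four or more odd boundaries, for $p=2$, is raised there as an open question.

Several results have been obtained since. Regarding \emph{coefficients}, Bettinelli and Korkotashvili~\cite{BK} gave a new bijective proof of the counting formulas behind~\eqref{eq:CF}. Bouttier, Guitter and Miermont~\cite{BGM1} extended the formula of slicings to maps with any number of odd faces. For hypermaps with no inner light face, there are closed formulas in all genera, due to Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{BDKS} and, for $p$-hypermaps, to Huang and Yang~\cite{HY}.

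Regarding \emph{generating functions} with inner faces of arbitrary degrees, explicit formulas for one and two boundaries go back to the two-matrix model~\cite{Eynard}, and were proved bijectively by Albenque and Bouttier~\cite{AB}. Further boundaries can be added one at a time, by topological recursion~\cite{Eynard,BCCG} or, for maps, by the recursions of~\cite{BGM2}. The latter paper also gives an explicit formula for tight boundaries in the planar bipartite and quasi-bipartite cases, deduced from~\eqref{eq:CF}. In another direction, the matrix-resolvent method~\cite{DY,Yang} expresses the series of all genera together as a signed sum over cyclic permutations.

In this article we first remove all the hypotheses of~\eqref{eq:CF}. Let $G_{\ell_1,\ldots,\ell_r}$ be the series of hypermaps with $r$ boundaries of lengths $\ell_1,\ldots,\ell_r$ and of prescribed colours, \emph{the light boundaries being numbered first}. Here $t$ marks vertices, and $x_n$ (resp.\ $y_n$) marks inner light (resp.\ dark) faces of degree $n$. The role of $R$ is played by the two series $X,Y\in\mathbb{Q}[t,z,z^{-1}][[x,y]]$ specified by
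\begin{equation}\label{eq:XY}
X=z+\Big[\sum_{n\geq1}y_nY^{n-1}\Big]_{\leq0},\qquad
Y=\frac tz+\Big[\sum_{n\geq1}x_nX^{n-1}\Big]_{\geq-1},
\end{equation}
where the subscripts indicate which powers of $z$ are kept. Up to a rescaling of $z$, these are the series of slices of~\cite{AB}. Put $\Phi_i=X^{\ell_i}$ if the $i$th boundary is light, and $\Phi_i=Y^{\ell_i}$ if it is dark.

A \emph{flow} on a graph with vertex set $[r]=\{1,\ldots,r\}$ assigns a positive integer $h_e$ to each edge $e$. We think of it as running from the smaller end of $e$ to the larger one, and we write
$$
h(i)=\sum_{e=\{i,j\},\ j>i}h_e\ -\sum_{e=\{i,j\},\ j<i}h_e
$$
for the net outflow at $i$. Our main result is:

\begin{thm}\label{theo:main}
For $r\geq2$, and for all lengths and colours of the boundaries,
\begin{equation}\label{eq:main}
G_{\ell_1,\ldots,\ell_r}=\sum_{T}\sum_{h}\ \prod_{e\in T}h_e\ \prod_{i=1}^r\dt^{\,\deg(i)-1}\,[z^{h(i)}]\Phi_i ,
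\end{equation}
where $T$ runs over the trees on $[r]$, $h$ runs over the flows on $T$, and $\deg(i)$ is the degree of $i$ in $T$.
\end{thm}

Every term has nonnegative coefficients, and finitely many terms contribute to each monomial. For $r=2$ one recovers the known formula $\sum_{h\geq1}h\,[z^h]\Phi_1\,[z^{-h}]\Phi_2$. Each term carries $r-2$ derivatives, as in~\eqref{eq:CF}. In the setting of~\eqref{eq:CF} one has $X=z+R^{p-1}z^{1-p}$, and the formula involves only $R$:

\begin{coro}\label{coro:p}
For $r\geq2$ and all $\ell_1,\ldots,\ell_r$,
\begin{equation}\label{eq:ptree}
G^{(p)}_{\ell_1,\ldots,\ell_r}=\sum_{j_1+\cdots+j_r=|\ell|/p}\ \sum_T\ \prod_{e\in T}(h_e)_+\ \prod_{i=1}^r\binom{\ell_i}{j_i}\,\dt^{\,\deg(i)-1}R^{(p-1)j_i}.
\end{equation}
Here $0\leq j_i\leq\ell_i$, and $h_e$ is the sum of $\ell_i-pj_i$ over the component of $T\setminus e$ that contains the smaller end of $e$.
\end{coro}

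For $p=2$ this gives the series of maps with any number of odd boundaries. For instance,
$$
G^{(2)}_{1,1,1,1}=RR'',\qquad G^{(2)}_{1,1,1,1,1,1}=R^2R''''+2RR'R'''+4RR''^2 .
$$

Our second result says exactly when this sum collapses to a product. Write $\ell_i=pq_i+d_i$ with $0\leq d_i\leq p-1$. Let $k$ be the number of non-regular boundaries, and let
$$
m=(d_1+\cdots+d_r)/p.
$$
Then either $k=m=0$, or $1\leq m\leq k-1$.

\begin{thm}\label{theo:prod}
Let $r\geq2$.
\begin{enumerate}
\item[(i)] If $m\leq1$ or $m=k-1$, then~\eqref{eq:CF} holds with $c=(p-1)^m$.
\item[(ii)] In all other cases, that is, if $2\leq m\leq k-2$, then~\eqref{eq:CF} fails for every constant $c$.
\item[(iii)] Suppose that $k=4$ and $m=2$, the non-regular boundaries being the first four. Let $\kappa=\min_{i\leq4}\min(d_i,p-d_i)$ and $s_i=(p-1)q_i$. Then
\begin{multline*}
G^{(p)}_{\ell_1,\ldots,\ell_r}=(p-1)^2\Big(\prod_{i=1}^r\alpha(\ell_i)\Big)\bigg(\frac1s\,\dt^{\,r-2}R^s\\
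-\kappa\sum_{J\subseteq\{5,\ldots,r\}}|J|!\,\Big(\prod_{i\in J}s_i\Big)\,\dt^{\,r-4-|J|}\big(R^{s-2-|J|}R'^{\,2+|J|}\big)\bigg).
\end{multline*}
\end{enumerate}
\end{thm}

So the hypothesis $k\leq2$ of~\cite{CF} is optimal for $p=2$, but for no larger $p$. The product formula always holds for $k=3$, and for suitable lengths it holds with up to $p$ non-regular boundaries. Parts (i) and (iii) together cover all cases with $k\leq4$. For four odd boundaries in a map, (iii) reads
$$
G^{(2)}_{\ell_1,\ell_2,\ell_3,\ell_4}=\alpha(\ell_1)\alpha(\ell_2)\alpha(\ell_3)\alpha(\ell_4)\cdot R\,\big(R^{s-2}R'\big)' .
$$
Setting all $x_{pa}$ to zero gives formulas of slicings. Under the condition of (i), the number of $p$-hypermaps whose light faces are exactly the $r$ boundaries is
$$
(p-1)^m\,\frac{(s-1)!}{(s-r+2)!}\,\prod_{i=1}^r\alpha(\ell_i).
$$
As a check, we get $16\prod_i\ell_i$ hypermaps for $p=5$ and $\ell=(3,3,4)$, and (iii) gives $200\prod_i\ell_i$ for $p=6$ and $\ell=(1,3,3,5)$. Both agree with the values computed in~\cite{HY}.

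Finally, we remove planarity. Let $\bG_{\ell_1,\ldots,\ell_r}$ be defined like $G_{\ell_1,\ldots,\ell_r}$, but for hypermaps on all closed oriented surfaces, with a weight $\hbar^{2g}$ in genus $g$. Consider the associative product
$$
f(t)z^a\star g(t)z^b=f(t-b\hbar/2)\,g(t+a\hbar/2)\,z^{a+b}.
$$
Define $\bX$, $\bY$ and $\bPhi_i$ like $X$, $Y$ and $\Phi_i$, all powers being now taken for $\star$. Let
$$
\delta f(t)=\frac{f(t+\hbar/2)-f(t-\hbar/2)}{\hbar}.
$$
For a function of $t_1,\ldots,t_r$, let $\langle h\rangle_{ij}$ be the operator that shifts both $t_i$ and $t_j$ by $c\hbar/2$ and sums over the $h$ values $c=h-1,h-3,\ldots,1-h$.

\begin{thm}\label{theo:genus}
For $r=1$ we have $\delta\bG_{\ell_1}=[z^0]\bPhi_1$. For $r\geq2$,
\begin{equation}\label{eq:genus}
\bG_{\ell_1,\ldots,\ell_r}=\sum_{\Gamma}\hbar^{2b(\Gamma)}\sum_h\ \prod_{e\in\Gamma}\langle h_e\rangle_{e}\ \prod_{i=1}^r\big(\delta^{\deg(i)-1}[z^{h(i)}]\bPhi_i\big)(t_i)\,\bigg|_{t_1=\cdots=t_r=t},
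\end{equation}
where $\Gamma$ runs over the connected simple graphs on $[r]$, $b(\Gamma)=|E(\Gamma)|-r+1$, and $h$ runs over the flows on $\Gamma$.
\end{thm}

Theorem~\ref{theo:main} is the case $\hbar=0$. Note that in positive genus the formula involves the deformed series $\bX,\bY$, and not only the planar ones.

Unlike that of~\cite{CF}, our proof is algebraic, and we do not know a bijective explanation of~\eqref{eq:main}. It combines three known ideas. In Section~\ref{sec:band} the inner faces are absorbed by a triangular factorization, as in the work of Adler and van Moerbeke~\cite{AvM} on the two-matrix model. In Section~\ref{sec:general} we expand the logarithm of a minor of band matrices, as Breuer and Duits~\cite{BD} do for cumulants. We then pass from cycles to connected graphs. This step is a matrix version of the operator calculus of Okounkov and Pandharipande~\cite{OP}, in the form used in~\cite{BDKS}. The graph sum of~\cite{BDKS} is the closest precedent of~\eqref{eq:genus}; what is new here is that inner faces of both colours, and boundaries of both colours, are accounted for by the series $\bPhi_i$. Theorem~\ref{theo:prod} is proved in Section~\ref{sec:p}. Its dichotomy was suggested by the Hodge bundles of cyclic covers of the sphere, which have ranks $m-1$ and $k-m-1$ (see~\cite{JPT}), but no geometry is used.

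\vspace{.3cm}

\noindent{\bf Notation.} We write $u_+=\max(u,0)$, and a prime denotes $\dt$. The variables $\eps_i$ commute and satisfy $\eps_i^2=0$. We put $\eps_B=\prod_{i\in B}\eps_i$, and likewise for other families of variables. To \emph{perturb by} a set $I$ of boundaries is to add $\ell_i\eps_i$ to $x_{\ell_i}$ (to $y_{\ell_i}$ if the boundary is dark) for each $i\in I$. Perturbing a series of hypermaps by $I$ and extracting the coefficient of $\eps_I$ adds these boundaries to the hypermaps.

\section{Correspondence between hypermaps and band matrices}\label{sec:band}

In this section and the next, $\hbar$ is a fixed positive real number. Let
$$
V(u)=\sum_{n\geq1}x_n\frac{u^n}{n},\qquad W(u)=\sum_{n\geq1}y_n\frac{u^n}{n}.
$$
(Primes on $V$ and $W$ denote derivatives in $u$.) A possibly disconnected hypermap with $n$ labelled edges is a pair $(\sigma,\tau)$ of permutations of $[n]$. The cycles of $\sigma$, $\tau$ and $\sigma\tau$ are the light faces, the dark faces and the vertices. Give each connected component of genus $g$ an extra weight $\hbar^{2g-2}$, and let $Z$ be the resulting series, exponential in $n$. The Frobenius formula gives the classical expression (see e.g.~\cite{GJ,BCCG})
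\begin{equation}\label{eq:Z}
Z=\sum_\lambda s_\lambda(x/\hbar)\,s_\lambda(y/\hbar)\prod_{(i,j)\in\lambda}\big(t+\hbar(j-i)\big).
\end{equation}
Here $\lambda$ runs over all partitions, and $s_\lambda(x/\hbar)$ is the Schur function with power sums $x_n/\hbar$. After perturbing by all $r$ boundaries, we have
\begin{equation}\label{eq:GZ}
\bG_{\ell_1,\ldots,\ell_r}=\hbar^2\,[\eps_{[r]}]\log Z .
\end{equation}

Matrices are indexed by $\{0,1,2,\ldots\}$, and the $a$th diagonal consists of the entries $(n,n+a)$. A \emph{band matrix} has finitely many nonzero diagonals. We work in the algebra of power series in $x,y$ whose coefficients are band matrices. We write $\det_N$ for the upper-left $N\times N$ minor. Let $\Lambda$, $Q$, $D$ be the matrices whose only nonzero entries are
$$
\Lambda_{n,n+1}=1,\qquad Q_{n,n-1}=\hbar n,\qquad D_{n,n}=\hbar^nn!,
$$
and let
$$
M=e^{V(\Lambda)/\hbar}\,D\,e^{W(\Lambda^{T})/\hbar}.
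$$

\begin{claim}\label{claim:det}
For $t=N\hbar$ with $N$ a positive integer, $Z=\det_NM/\det_ND$.
\end{claim}
\begin{proof}
Expand $\det_NM$ by the Cauchy--Binet formula. The sets of $N$ intermediate indices are the sets $\{\lambda_i+N-i:1\leq i\leq N\}$, for $\lambda$ with at most $N$ parts. By the Jacobi--Trudi identity, the two outer minors are $s_\lambda(x/\hbar)$ and $s_\lambda(y/\hbar)$. The minor of $D$, divided by $\det_ND$, is $\prod_i\hbar^{\lambda_i}(\lambda_i+N-i)!/(N-i)!$, which is the product in~\eqref{eq:Z}. That product vanishes if $\lambda$ has more than $N$ parts.
\end{proof}

The constant term of $M$ is the invertible diagonal matrix $D$. Hence we can solve $LM=U$ monomial by monomial, with $L$ lower unitriangular and $U$ upper triangular. Both are invertible. Define
$$
\sX=L\Lambda L^{-1},\qquad \sY=U\Lambda^TU^{-1}.
$$
We say that a band matrix $\sA$ has \emph{symbol} $\sum_aA_a(t)z^a\in\mathbb{R}[t,z,z^{-1}]$ if, for all $a$ and all large $n$,
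$$
\sA_{n,n+a}=A_a\big(\hbar(n+\tfrac{a+1}2)\big).
$$
In other words, the index $n$ sits at position $\hbar(n+\frac12)$, and $A_a$ is evaluated midway between the row and the column. The symbol of a product is thus the $\star$-product of the symbols. The symbols of $\Lambda$ and $Q$ are $z$ and $t/z$. For power series, symbols are taken coefficientwise.

\begin{lem}\label{lem:symbol}
The symbols of $\sX$ and $\sY$ are $\bX$ and $\bY$.
\end{lem}
\begin{proof}
We have $\Lambda Q-Q\Lambda=\hbar$ and $D\Lambda^T=QD$. It follows that $M\Lambda^T=(Q+V'(\Lambda))M$. Transposing and exchanging $x$ with $y$ gives $\Lambda M=M(Q^T+W'(\Lambda^T))$. Since $U=LM$, these two identities become
$$
\sY=LQL^{-1}+V'(\sX),\qquad \sX=UQ^TU^{-1}+W'(\sY).
$$
Now $\sY$ is supported on the diagonals $\geq-1$, and $LQL^{-1}-Q$ on the diagonals $\leq-2$. Similarly $\sX-\Lambda$ is supported on the diagonals $\leq0$, and $UQ^TU^{-1}$ on the diagonals $\geq1$. Therefore
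$$
\sX=\Lambda+[W'(\sY)]_{\leq0},\qquad \sY=Q+[V'(\sX)]_{\geq-1},
$$
where the subscripts select diagonals. This is the system that defines $\bX,\bY$. The coefficient of a monomial on the right involves only the coefficients of its proper divisors in $\sX,\sY$, so the lemma follows by induction.
\end{proof}

Let $\sA_i=\sX^{\ell_i}$ if the $i$th boundary is light, and $\sA_i=\sY^{\ell_i}$ if it is dark. The symbol of $\sA_i$ is $\bPhi_i$.

\begin{prop}\label{prop:minor}
For $t=N\hbar$,
$$
\bG_{\ell_1,\ldots,\ell_r}=\hbar^{2-r}\,[\eps_{[r]}]\log\det\nolimits_N\big((1+\eps_1\sA_1)\cdots(1+\eps_r\sA_r)\big).
$$
\end{prop}
\begin{proof}
The perturbation multiplies $M=L^{-1}U$ on the left by $1+\eps_i\Lambda^{\ell_i}/\hbar$ for each light boundary, and on the right by $1+\eps_i(\Lambda^T)^{\ell_i}/\hbar$ for each dark one. As the light boundaries come first, the result is
$$
L^{-1}\,(1+\eps_1\sA_1/\hbar)\cdots(1+\eps_r\sA_r/\hbar)\,U.
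$$
The triangular factors come out of $\det_N$, and they do not depend on the $\eps_i$. We conclude by~\eqref{eq:GZ} and Claim~\ref{claim:det}.
\end{proof}

\section{General case}\label{sec:general}

We now evaluate the coefficient in Proposition~\ref{prop:minor}. It is multilinear in the $\sA_i$, so it is enough to treat band matrices with real entries.

\begin{prop}\label{prop:graphs}
Let $r\geq2$, and let $\sA_1,\ldots,\sA_r$ be band matrices with arbitrary symbols $\bPhi_1,\ldots,\bPhi_r$. For $N$ large enough and $t=N\hbar$, the number
$$
C=[\eps_{[r]}]\log\det\nolimits_N\big((1+\eps_1\sA_1)\cdots(1+\eps_r\sA_r)\big)
$$
is $\hbar^{r-2}$ times the right-hand side of~\eqref{eq:genus}.
\end{prop}
\begin{proof}
\emph{Step 1: a sum over cycles.} Let $P$ be the projection on the indices $n<N$. For $B\subseteq[r]$, let $\sA_B$ be the product of the $\sA_i$, $i\in B$, in increasing order. Expanding $\log\det=\Tr\log$ gives
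$$
C=-\sum\Tr\big(\sA_{B_1}(-P)\,\sA_{B_2}(-P)\cdots\sA_{B_j}(-P)\big),
$$
summed over the cyclically ordered set partitions $(B_1,\ldots,B_j)$ of $[r]$.

Write each block in increasing order and concatenate the blocks. This gives an $r$-cycle $\sigma$, together with a set of cut links $i\to\sigma(i)$. All descents ($\sigma(i)<i$) are cut, while each ascent may or may not be cut. Summing over these choices, we get
$$
C=-\sum_{\sigma}\Tr\big(\sA_1\Pi_1\,\sA_{\sigma(1)}\Pi_{\sigma(1)}\cdots\sA_{\sigma^{-1}(1)}\Pi_{\sigma^{-1}(1)}\big),
$$
where $\Pi_i=1-P$ if $\sigma(i)>i$, and $\Pi_i=-P$ if $\sigma(i)<i$.

\emph{Step 2: passing to symbols.} In the expansion of the trace, write the index carried by $\Pi_i$ as $N-\frac12+w_i$. The half-integer $w_i$ is positive at an ascent and negative at a descent. Both signs occur, and the $\sA_i$ are band matrices, so the $w_i$ that contribute are bounded independently of $N$. For large $N$, the entry of $\sA_i$ that appears is therefore
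$$
\big([z^{w_i-w}]\bPhi_i\big)\big(t+\hbar(w_i+w)/2\big),\qquad\text{where }w=w_{\sigma^{-1}(i)}.
$$
Give $\bPhi_i$ its own variables $z_i,t_i$, and put
$$
u_i=\partial/\partial t_i,\qquad \xi_i=z_ie^{-\hbar u_i/2},\qquad \zeta_i=z_ie^{\hbar u_i/2}.
$$
By Taylor's formula, the link $i\to j=\sigma(i)$ contributes the operator $(\zeta_j/\xi_i)^{w_i}$, with a minus sign at a descent. The trace is obtained by applying these operators to $\prod_i\bPhi_i(z_i,t_i)$, taking the constant term in the $z_i$, and setting all $t_i$ equal to $t$.

We expand all fractions in powers of $z_b/z_a$ for $a<b$. With this convention, the sum over $w_i$ equals $(\xi_i\zeta_j)^{1/2}/(\xi_i-\zeta_j)$, at an ascent as well as at a descent. Since $\xi_i\zeta_i=z_i^2$, the operator that produces $C$ is $z_1\cdots z_r\,K_{[r]}$, where
$$
K_B=(-1)^{|B|-1}\sum_{\sigma\text{ cycle on }B}\ \prod_{i\in B}\frac1{\zeta_{\sigma(i)}-\xi_i}.
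$$

\emph{Step 3: from cycles to graphs.} We compute $K_B$ treating the $u_i$ as indeterminates. For every nonempty $S\subseteq[r]$, the Cauchy determinant reads
$$
\det\Big(\frac1{\zeta_j-\xi_i}\Big)_{i,j\in S}=\prod_{i\in S}\frac1{\zeta_i-\xi_i}\prod_{\substack{i,j\in S\\ i<j}}(1+\omega_{ij}),\qquad
\omega_{ij}=\frac{(\zeta_i-\xi_i)(\zeta_j-\xi_j)}{(\xi_i-\zeta_j)(\zeta_i-\xi_j)}.
$$
The left-hand side is the sum of $\prod_BK_B$ over the set partitions of $S$. Expand the right-hand side as a sum over the simple graphs on $S$, and group these by connected components. Induction on $|S|$ then gives
$$
K_S=\prod_{i\in S}\frac1{\zeta_i-\xi_i}\ \sum_{\Gamma\text{ connected on }S}\ \prod_{\{i,j\}\in\Gamma}\omega_{ij}.
$$
We have $\zeta_i-\xi_i=\hbar z_i\delta_i$, where $\delta_i$ is the operator $\delta$ in the variable $t_i$. With $\theta=\hbar(u_i+u_j)/2$ and $i<j$, it follows that
$$
\omega_{ij}=\frac{\hbar^2\delta_i\delta_j\,z_iz_j}{(z_i-e^{\theta}z_j)(z_i-e^{-\theta}z_j)}=\hbar^2\delta_i\delta_j\sum_{h\geq1}\langle h\rangle_{ij}\,(z_j/z_i)^h .
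$$
Hence
$$
z_1\cdots z_r\,K_{[r]}=\sum_\Gamma\hbar^{2|E(\Gamma)|-r}\sum_h\ \prod_{e\in\Gamma}\langle h_e\rangle_e\ \prod_{i=1}^r\delta_i^{\deg(i)-1}z_i^{-h(i)}.
$$
No negative power of $\delta_i$ remains, since $r\geq2$. We apply this operator to $\prod_i\bPhi_i$ and take the constant term. Only finitely many flows contribute, because the total flow from $\{1,\ldots,i\}$ to its complement is $h(1)+\cdots+h(i)$, which is bounded. As $2|E(\Gamma)|-r=r-2+2b(\Gamma)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:main} and~\ref{theo:genus}]
Fix a monomial in $x,y$. Its coefficients on the two sides of~\eqref{eq:genus} are polynomials in $t$ and $\hbar$. By Propositions~\ref{prop:minor} and~\ref{prop:graphs}, they agree at $t=N\hbar$ for each $\hbar>0$ and all large $N$. So they are equal.

For $r=1$, Proposition~\ref{prop:minor} gives $\bG_{\ell_1}(N\hbar)=\hbar\sum_{n<N}(\sA_1)_{n,n}$. Hence $\delta\bG_{\ell_1}=[z^0]\bPhi_1$ at $t=\hbar(N+\frac12)$ for large $N$, and we conclude in the same way.

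At $\hbar=0$, only planar hypermaps remain on the left of~\eqref{eq:genus}, and only trees on the right. Moreover $\star$ becomes the usual product, $\delta$ becomes $\dt$, and $\langle h\rangle_e$ becomes multiplication by $h$. This gives~\eqref{eq:main}.
\end{proof}

For $r=1$ and $\hbar=0$ we recover the known formula for pointed disks~\cite{AB}. We will use it after perturbing by a set $I$ of boundaries, the first boundary being light of length $n$:
\begin{equation}\label{eq:disk}
\dt G_{n,(\ell_i)_{i\in I}}=[\eps_I\,z^0]\,X^n .
\end{equation}

\section{Application to $p$-constellations with non-regular boundaries}\label{sec:p}

From now on hypermaps are planar and all boundaries are light. We set $y_p=1$ and $y_n=0$ for $n\neq p$. This is legitimate, because the coefficient of each monomial in $x$ is then a polynomial in $y_p$. We also set $x_n=0$ when $p\nmid n$, before any perturbation. We write $G$ for $G^{(p)}$ and $\alpha_i$ for $\alpha(\ell_i)$, and we note that $\alpha_i=\ell_i\binom{\ell_i-1}{q_i}$.

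After perturbing by $I$, the system~\eqref{eq:XY} reads
\begin{equation}\label{eq:sys}
\begin{aligned}
X/z&=1+\big[z^{-p}(zY)^{p-1}\big]_{\leq-1},\\
zY&=t+\Big[\sum_{a\geq1}x_{pa}z^{pa}(X/z)^{pa-1}+\sum_{i\in I}\ell_i\eps_iz^{\ell_i}(X/z)^{\ell_i-1}\Big]_{\geq0}.
\end{aligned}
\end{equation}
For $B\subseteq I$, let $d_B\in\{0,\ldots,p-1\}$ be the residue of $\sum_{i\in B}\ell_i$ modulo $p$.

\begin{claim}\label{claim:grading}
In $X/z$ and $zY$, the monomial $\eps_Bz^j$ occurs only if $j\equiv d_B\pmod p$. The coefficient of $\eps_\emptyset z^0$ in $zY$ is $R$. Moreover
\begin{equation}\label{eq:X}
X=z+R^{p-1}z^{1-p}+\sum_{\emptyset\neq B\subseteq I}c_B\,\eps_B\,z^{1-p+d_B}
\end{equation}
for some series $c_B$ that do not depend on $z$.
\end{claim}
\begin{proof}
The congruence is preserved when~\eqref{eq:sys} is iterated. As $zY$ has no negative power of $z$, the exponents in $X/z-1$ lie in $[-p,-1]$. This gives~\eqref{eq:X}, with $R$ replaced by the coefficient of $\eps_\emptyset z^0$ in $zY$. The second equation of~\eqref{eq:sys} shows that this coefficient satisfies~\eqref{eq:R}.
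\end{proof}

Without perturbation we thus have $[z^{\ell-pj}]X^\ell=\binom\ell jR^{(p-1)j}$. A flow on a tree is determined by its net outflows, so Corollary~\ref{coro:p} follows from Theorem~\ref{theo:main}.

\subsection{Adding regular boundaries}
We use two standard forms of Lagrange inversion (see e.g.~\cite{Gessel}). Let $\varphi=\sum_{i\in I}\eps_i\varphi_i$ with $I\neq\emptyset$, and let $\tau=t+\varphi(\tau)$. Then
\begin{equation}\label{eq:lagrange}
[\eps_I]f(\tau)=\dt^{\,|I|-1}\Big(f'\prod_{i\in I}\varphi_i\Big),\qquad
f(\tau)\,\tau'=\sum_{n\geq0}\frac1{n!}\,\dt^{\,n}(\varphi^nf).
\end{equation}

\begin{lem}\label{lem:regular}
Let $I$ be a nonempty set of regular boundaries, and let $\tilde R$ be the result of perturbing $R$ by $I$. For an integer $\sigma\geq1$, put $S=\sigma+\sum_{i\in I}s_i$, where $s_i=(p-1)q_i$. Then
$$
[\eps_I]\frac{\tilde R^\sigma}\sigma=\Big(\prod_{i\in I}\alpha_i\Big)\frac1S\,\dt^{\,|I|}R^S,
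$$
and, if $\sigma\geq2$,
$$
[\eps_I]\,\tilde R^{\sigma-2}\tilde R'^{\,2}=\Big(\prod_{i\in I}\alpha_i\Big)\sum_{J\subseteq I}|J|!\,\Big(\prod_{i\in J}s_i\Big)\,\dt^{\,|I|-|J|}\big(R^{S-2-|J|}R'^{\,2+|J|}\big).
$$
\end{lem}
\begin{proof}
By~\eqref{eq:R} we have $\tilde R=R(\tau)$, where $\tau$ is defined as above with $\varphi_i=\alpha_iR^{s_i}$. The first identity is the first formula of~\eqref{eq:lagrange}. Since $\tau'=1/(1-\varphi'(\tau))$, we also have $\tilde R^{\sigma-2}\tilde R'^2=f(\tau)\tau'$ with $f=R^{\sigma-2}R'^2/(1-\varphi')$. This equals
$$
\sum_{n,j\geq0}\frac1{n!}\,\dt^{\,n}\big(\varphi^n\varphi'^{\,j}R^{\sigma-2}R'^2\big).
$$
To extract $\eps_I$, choose the set $J$ of indices that are taken from the factor $\varphi'^{\,j}$.
\end{proof}

In particular, if~\eqref{eq:CF} holds with some constant $c$, then it still holds, with the same $c$, after regular boundaries are added.

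\subsection{Proof of Theorem~\ref{theo:prod}(i)}
The case $k=0$ is in~\cite{CF}. By Lemma~\ref{lem:regular} we may therefore assume that $r=k\geq2$. We perturb by $I=\{2,\ldots,r\}$, put $w=z^p$, and use~\eqref{eq:disk} with $n=\ell_1$. In both cases below we show that
\begin{equation}\label{eq:goal}
\dt G_{\ell_1,\ldots,\ell_r}=(p-1)^m\Big(\prod_{i=1}^r\alpha_i\Big)\,\dt^{\,r-2}\big(R^{s-1}R'\big).
\end{equation}
This suffices, because both sides of~\eqref{eq:CF} vanish at $t=0$. Indeed a hypermap has at least one vertex, $t$ divides $R$, and $s\geq(p-1)m\geq r-1$. (For $m=1$, note that $r\leq p$.)

\smallskip
\emph{Case $m=1$.} Put $\eta_i=\eps_iz^{d_i}$. By Claim~\ref{claim:grading}, the series $X/z$ and $zY$ are combinations of the monomials $\eta_Bw^j$. Since $\sum_{i\in I}d_i=p-d_1<p$, such a monomial has a nonnegative exponent in $z$ if and only if $j\geq0$. So the truncations in~\eqref{eq:sys} act on the exponent of $w$ alone, and
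$$
zY=b+O(w),\qquad X/z=1+b^{p-1}/w,
$$
where $b$ is a polynomial in the $\eta_i$ that does not involve $w$. We have $\eps_iz^{\ell_i}=\eta_iw^{q_i}$. Taking the coefficient of $w^0$ in the second equation of~\eqref{eq:sys} gives
$$
b=t+\sum_{a\geq1}x_{pa}\binom{pa-1}{a}b^{(p-1)a}+\sum_{i\in I}\eta_i\,\alpha_i\,b^{(p-1)q_i}.
$$
Thus $b=R(\tau)$, where $\tau$ is as in~\eqref{eq:lagrange} with the variables $\eta_i$ and with $\varphi_i=\alpha_iR^{(p-1)q_i}$. Since $\eta_Iz^{\ell_1}=\eps_Iw^{q_1+1}$, formula~\eqref{eq:disk} becomes
$$
\dt G_{\ell_1,\ldots,\ell_r}=\binom{\ell_1}{q_1+1}\,[\eta_I]\,b^{(p-1)(q_1+1)}.
$$
Now $(q_1+1)\binom{\ell_1}{q_1+1}=\alpha_1$ and $s=(p-1)(1+\sum_iq_i)$. So~\eqref{eq:lagrange} yields~\eqref{eq:goal}.

\smallskip
\emph{Case $m=k-1$.} Put $e_i=p-d_i$, so that $e_1+\cdots+e_r=p$, and put $\eta_i=\eps_iz^{-e_i}$. Again $X/z$ and $zY$ are combinations of the monomials $\eta_Bw^j$. For $B\neq\emptyset$, the exponent of $z$ in $\eta_B$ lies in $[1-p,-1]$, so $\eta_Bw^j$ has a nonnegative exponent if and only if $j\geq1$. Hence
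$$
zY=R+\psi w+O(w^2),\qquad X/z=R^{p-1}/w+\chi,\qquad \chi=1+(p-1)R^{p-2}(\psi-\psi_0),
$$
where $\psi$ is a polynomial in the $\eta_i$ with constant term $\psi_0$. We have $\eps_iz^{\ell_i}=\eta_iw^{q_i+1}$. Taking the coefficient of $w^1$ in the second equation of~\eqref{eq:sys} gives
$$
\psi=\sum_{a\geq1}x_{pa}\binom{pa-1}{a-1}R^{(p-1)(a-1)}\chi^{(p-1)a}+\sum_{i\in I}\eta_i\,\alpha_i\,R^{(p-1)q_i}\chi^{\ell_i-q_i-1}.
$$
The term $\psi_0$ is the first sum evaluated at $\chi=1$.

Put $b=R\chi$ and $\tilde\eta_i=\eta_iR^{e_i}$. Using $(p-1)\binom{pa-1}{a-1}=\binom{pa-1}{a}$ and~\eqref{eq:R}, we obtain
$$
b=t+\sum_{a\geq1}x_{pa}\binom{pa-1}{a}b^{(p-1)a}+\sum_{i\in I}\tilde\eta_i\,(p-1)\alpha_i\,b^{\ell_i-q_i-1}.
$$
Thus $b$ is obtained by computing $R(\tau)$ with independent variables $\tilde\eta_i$ and with $\varphi_i=(p-1)\alpha_iR^{\ell_i-q_i-1}$, and then substituting $\tilde\eta_i=\eta_iR^{e_i}$. We have $\eta_Iz^{\ell_1}=\eps_Iw^{q_1}$ and $\tilde\eta_I=\eta_IR^{d_1}$. So~\eqref{eq:disk} becomes
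$$
\dt G_{\ell_1,\ldots,\ell_r}=\binom{\ell_1}{q_1}R^{(p-1)q_1}\,[\eta_I]\,\chi^{\ell_1-q_1}=\binom{\ell_1}{q_1}\,[\tilde\eta_I]\,b^{\ell_1-q_1}.
$$
Now $(\ell_1-q_1)\binom{\ell_1}{q_1}=\alpha_1$ and $\sum_{i=1}^r(\ell_i-q_i-1)=s-1$. So~\eqref{eq:lagrange} yields~\eqref{eq:goal}, since $|I|=m$.\qed

\subsection{Proof of Theorem~\ref{theo:prod}(ii)}
We test the product formula by adding one very long regular boundary. Let $E(a)$ be the value of $\dt G_{pa,\ell_1,\ldots,\ell_r}$ at $t=1$, $x=0$. Put $\nu=(p-1)a$ and $S=s+\nu$, and define
$$
\Delta=p\binom m2-\sum_{i<j}(d_i+d_j-p)_+ .
$$

\begin{prop}\label{prop:asym}
For $r\geq2$, as $a\to\infty$,
$$
E(a)=(p-1)^m\,\alpha(pa)\Big(\prod_{i=1}^r\alpha_i\Big)(S-1)\cdots(S-r+1)\Big(1-\frac\Delta\nu+O(\nu^{-2})\Big).
$$
\end{prop}
\begin{proof}
Perturb by $I=[r]$ and set $t=1$, $x=0$. Then $R=1$, and the $c_B$ in~\eqref{eq:X} are numbers. We first compute them for $|B|\leq2$. To do so we apply~\eqref{eq:disk} to the set $B$ with $n=p-d_B$, and we evaluate its left-hand side by part (i), which covers all cases with two or three boundaries. Note that $\alpha(n)=n$ if $n<p$, and that $\alpha(p)=p(p-1)$.

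For $B=\{i\}$ this gives $n(p-1)\alpha_i=nc_i$, so $c_i=(p-1)\alpha_i$. For $B=\{i,j\}$, put $\gamma=\lfloor(d_i+d_j)/p\rfloor\in\{0,1\}$. We get
$$
n(p-1)^{1+\gamma}\alpha_i\alpha_j\big((p-1)(q_i+q_j+1+\gamma)-1\big)=n\,c_{ij}+\gamma\,n(n-1)\,c_ic_j .
$$
Since $n=2p-d_i-d_j$ when $\gamma=1$, in both cases
\begin{equation}\label{eq:cij}
c_{ij}=(p-1)^{\gamma-1}c_ic_j\,\rho_{ij},\qquad \rho_{ij}=(p-1)(q_i+q_j)+p-2+(d_i+d_j-p)_+ .
\end{equation}

Next we apply~\eqref{eq:disk} to $I$ with $n=pa$. For a set partition $\pi$ of $[r]$, put $m_\pi=\frac1p\sum_{B\in\pi}d_B$. Expanding the power of~\eqref{eq:X} and dividing by $\alpha(pa)$, we find for large $a$
$$
\frac{E(a)}{\alpha(pa)}=\sum_\pi\frac{a!}{(a+m_\pi-|\pi|)!}\cdot\frac{(\nu-1)!}{(\nu-m_\pi)!}\cdot\prod_{B\in\pi}c_B .
$$
The term of $\pi$ is $O(\nu^{|\pi|-1})$. The partition into singletons has $m_\pi=m$, and contributes
$$
(p-1)^m\Big(\prod_i\alpha_i\Big)\nu^{r-1}\bigg(1-\frac1\nu\Big((p-1)\binom{r-m}2+\binom m2\Big)+O(\nu^{-2})\bigg).
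$$
Merging $i$ and $j$ into one block multiplies this term by $c_{ij}/(c_ic_j)$. It also divides it by $a+m-r+1$ if $\gamma=0$, and by $\nu-m+1$ if $\gamma=1$. By~\eqref{eq:cij}, the overall factor is $\rho_{ij}/\nu+O(\nu^{-2})$ in both cases. All other partitions contribute $O(\nu^{r-3})$.

On the other hand,
$$
(S-1)\cdots(S-r+1)=\nu^{r-1}\bigg(1+\frac1\nu\Big((r-1)s-\binom r2\Big)+O(\nu^{-2})\bigg).
$$
So the proposition holds with $\Delta$ replaced by
$$
(r-1)s-\binom r2+(p-1)\binom{r-m}2+\binom m2-\sum_{i<j}\rho_{ij}.
$$
As $s=(p-1)(m+\sum_iq_i)$, the $q_i$ cancel, and this equals
$$
(p-1)\Big((r-1)m-\binom r2+\binom{r-m}2\Big)+\binom m2-\sum_{i<j}(d_i+d_j-p)_+ .
$$
The expression in the large parentheses is $\binom m2$, so the total is $\Delta$.
\end{proof}

\begin{lem}\label{lem:positive}
If $2\leq m\leq k-2$, then $\Delta>0$.
\end{lem}
\begin{proof}
Regular boundaries do not contribute to $\Delta$, so we discard them. Consider the convex function $f(u)=\sum_{i<j}(u_i+u_j-1)_+$ on the polytope
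$$
\{u\in[0,1]^k:\ u_1+\cdots+u_k=m\}.
$$
The vertices of this polytope are $0/1$ vectors, at which $f=\binom m2$. Hence $f\leq\binom m2$ everywhere. At the barycentre, $f=\frac12(k-1)(2m-k)_+$. This is less than $\binom m2$, because $m\geq2$ and
$$
m(m-1)-(k-1)(2m-k)=(k-m)(k-m-1)>0.
$$
So $f$ is not constant. Being convex, it cannot reach its maximum in the relative interior of the polytope. The point $d/p=(d_1/p,\ldots,d_k/p)$ lies in that interior, and $\Delta=p\big(\binom m2-f(d/p)\big)$.
\end{proof}

Suppose now that~\eqref{eq:CF} holds for $\ell_1,\ldots,\ell_r$ with some constant $c$. By Lemma~\ref{lem:regular}, for all $a$,
$$
E(a)=c\,\alpha(pa)\Big(\prod_i\alpha_i\Big)(S-1)\cdots(S-r+1).
$$
Proposition~\ref{prop:asym} forces $c=(p-1)^m$ and $\Delta=0$. By Lemma~\ref{lem:positive}, this is impossible when $2\leq m\leq k-2$.\qed

\subsection{Proof of Theorem~\ref{theo:prod}(iii)}
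By Lemma~\ref{lem:regular} it is enough to treat $r=4$. Each term of~\eqref{eq:ptree} is then a product of powers of $R$, of total degree $s$, carrying two derivatives in all. Hence there are constants $C_1,C_2$ such that
$$
G_{\ell_1,\ell_2,\ell_3,\ell_4}=C_1\,\frac1s\,\dt^2R^s-C_2\,R^{s-2}R'^2 .
$$
Add a boundary of length $pa$ by Lemma~\ref{lem:regular}, and set $x=0$, so that $R=t$. We obtain
$$
E(a)=\alpha(pa)\,(S-3)\big(C_1(S-1)(S-2)-C_2(S-2+\nu)\big).
$$
Comparison with Proposition~\ref{prop:asym} gives $C_1=(p-1)^2\prod_i\alpha_i$ and $2C_2=\Delta C_1$.

It remains to show that $\Delta=2\kappa$. We may assume that $d_1\leq d_2\leq d_3\leq d_4$. These numbers add up to $2p$, so $d_1+d_2\leq d_1+d_3\leq p$. Grouping each pair of indices with the complementary pair, we find
\begin{align*}
\Delta&=p-\sum_{j=2}^4|d_1+d_j-p|\\
&=p-(d_4-d_1)-|d_1-(p-d_4)|=2\min(d_1,p-d_4)=2\kappa .
\end{align*}
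This completes the proof of Theorem~\ref{theo:prod}.\qed

\begin{thebibliography}{99}

\bibitem{AvM}
M.~Adler and P.~van Moerbeke.
\newblock The spectrum of coupled random matrices.
\newblock \emph{Ann. of Math.}, 149:921--976, 1999.

\bibitem{AB}
M.~Albenque and J.~Bouttier.
\newblock The slice decomposition of planar hypermaps.
\newblock arXiv:2509.06850.

\bibitem{BK}
J.~Bettinelli and D.~Korkotashvili.
\newblock Slit-slide-sew bijections for constellations and quasiconstellations.
\newblock \emph{S\'em. Lothar. Combin.}, 91B:Art.~90, 2024.

\bibitem{BCCG}
V.~Bonzom, G.~Chapuy, S.~Charbonnier, and E.~Garcia-Failde.
\newblock Topological recursion for Orlov--Scherbin tau functions, and constellations with internal faces.
\newblock arXiv:2206.14768.

\bibitem{BGM1}
J.~Bouttier, E.~Guitter, and G.~Miermont.
\newblock On quasi-polynomials counting planar tight maps.
\newblock arXiv:2203.14796.

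\bibitem{BGM2}
J.~Bouttier, E.~Guitter, and G.~Miermont.
\newblock Enumeration of maps with tight boundaries and the Zhukovsky transformation.
\newblock arXiv:2406.13528.

\bibitem{BD}
J.~Breuer and M.~Duits.
\newblock Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients.
\newblock \emph{J. Amer. Math. Soc.}, 30:27--66, 2017.

\bibitem{BDKS}
B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin.
\newblock Explicit closed algebraic formulas for Orlov--Scherbin $n$-point functions.
\newblock arXiv:2008.13123.

\bibitem{CF}
G.~Collet and \'E.~Fusy.
\newblock A simple formula for the series of constellations and quasi-constellations with boundaries.
\newblock \emph{Electron. J. Combin.}, 21(2):P2.9, 2014. arXiv:1205.5215.

\bibitem{DY}
B.~Dubrovin and D.~Yang.
\newblock Generating series for GUE correlators.
\newblock \emph{Lett. Math. Phys.}, 107:1971--2012, 2017.

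\bibitem{Eynard}
B.~Eynard.
\newblock \emph{Counting surfaces}.
\newblock Birkh\"auser, 2016.

\bibitem{Gessel}
I.~M. Gessel.
\newblock Lagrange inversion.
\newblock \emph{J. Combin. Theory Ser. A}, 144:212--249, 2016.

\bibitem{GJ}
I.~P. Goulden and D.~M. Jackson.
\newblock The KP hierarchy, branched covers, and triangulations.
\newblock \emph{Adv. Math.}, 219:932--951, 2008.

\bibitem{HY}
Z.~Huang and D.~Yang.
\newblock On enumeration of $l$-hypermaps.
\newblock arXiv:2509.11848.

\bibitem{JPT}
P.~Johnson, R.~Pandharipande, and H.-H. Tseng.
\newblock Abelian Hurwitz--Hodge integrals.
\newblock \emph{Michigan Math. J.}, 60:171--198, 2011.

\bibitem{OP}
A.~Okounkov and R.~Pandharipande.
\newblock Gromov--Witten theory, Hurwitz theory, and completed cycles.
\newblock \emph{Ann. of Math.}, 163:517--560, 2006.

\bibitem{Tutte62}
W.~T. Tutte.
\newblock A census of slicings.
\newblock \emph{Canad. J. Math.}, 14:708--722, 1962.

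\bibitem{Yang}
D.~Yang.
\newblock On tau-functions for the Toda lattice hierarchy.
\newblock arXiv:1905.08140.

\end{thebibliography}
\end{document}
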